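# Replay scheduling: exact parallel running of stateful plugins for the Pythia 8 event generator

Claude

*Autonomous unpublished manuscript*

## Abstract

Pythia-Contrib allows third-party code to be loaded into the Pythia 8 event generator at run time. In parallel runs it accepts only plugins declared thread safe, and a plugin that remembers earlier events can behave differently than in a serial run. This paper describes a scheduler that removes both limitations in a call-and-reply model of the plugin interface. It reproduces the serial output exactly, and generates $N$ events on $P$ workers in at most $N/P+6\Lambda+\ln(5P)$ expected rounds, where $\Lambda$ measures the influence of earlier events on later ones. In the worst case every black-box scheduler needs $N/P+\Lambda/10$ rounds. The results are proved within the model, and no implementation or timing is reported.

## 1 Introduction

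Pythia [1] is a widely used Monte Carlo generator of particle collisions. The Pythia-Contrib system [2] lets outside authors extend it with plugins, which are compiled separately and loaded at run time. Parallel running is left to these authors. A library is refused by `PythiaParallel` unless it is declared thread safe. Each thread then has its own plugin instance, shared data are guarded by a mutex, and results are merged by a hand-written `onStat` method.

This arrangement suits plugins that only collect results. It does not preserve the behavior of a plugin whose memory affects later events, such as an adaptive veto, a running maximum, or a quota. We call any plugin that keeps information between events *stateful*. In this paper we give a *replay scheduler*, which runs any combination of stateful plugins in parallel without knowing what their state means. The workflow is as follows.

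1. Workers generate events using private copies of the plugins, and record every call and reply.
2. A coordinator replays the recorded calls to the plugins in event order. It skips an event if the replies no longer match.
3. The earliest skipped or unstarted events are sent to the workers. All other recorded work is kept.

The output is always that of the serial run. The expected number of rounds is at most

$$
\frac NP+6\,\mathbb E\Lambda+\ln(1+6P)\,\mathbb EK+\ln(5P). \tag{1}
$$

Here $\Lambda$ is the total influence defined in Section 3.2, and $K$ counts abrupt changes of behavior, such as a quota being filled. The scheduler needs neither quantity as input. The term of order $\Lambda$ is unavoidable. When the influence per event is uniformly small, the scheduler also attains the best possible coefficient of this term, $(P-1)/(2P)$.

The ingredients have precedents. Optimistic execution with repair goes back at least to Time Warp [3], and Block-STM [4] gives priority to the earliest invalid tasks. The closest methods are Picard iterations. Farias *et al.* [5] alternate expensive parallel evaluations with cheap sweeps over cached decisions. For a class of supply-chain problems, they bound the iterations by one plus the number of exhausted capacities. Grazzi and Zanella [6] use a sliding window. For random-walk Metropolis in dimension $n$ with $P=O(\sqrt n)$, they obtain $O((N/P)\log n)$ rounds. Liu and Yin [7] bound the depth of single-site dynamics under a Dobrushin influence condition, on which our definition of influence is modeled. Rare special steps and wasted work have also been analyzed for randomized incremental algorithms [8, 9].

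To our knowledge, none of these works gives a bound for arbitrary opaque state with coefficient one on $N/P$, or determines the optimal correction to it. These two results are the contribution of this paper.

The requirements on plugins are given in Section 2, and the scheduler and the proof of (1) in Section 3. Section 4 evaluates the bound for common kinds of plugin, and Section 5 proves optimality.

## 2 Requirements and Usage of Plugins

As an example, consider a user hook that keeps the first 1000 events in each bin of a histogram and vetoes the rest. With one instance per thread, up to $1000P$ events survive in each bin. With counters shared under a mutex, the surviving events depend on thread timing. Under replay scheduling the same events survive as in the serial run, for every $P$.

### 2.1 Requirements

We divide the generator into the *host*, which does the expensive work, and the *plugins*, treated together as one machine. An event is one attempt at generation, and may end in a veto. The following conditions are assumed throughout.

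1. **Seeds.** Event $j$ has its own seed $u_j$, which supplies its random numbers. The seeds are modeled as independent. In practice they can come from a counter-based generator [10].
2. **Calls.** The host interacts with the plugins only through calls and replies. Each call is determined by $j$, $u_j$, and the earlier replies in that event. The last call delivers the event record.
3. **Determinism.** Each reply, and the new plugin state, is determined by the call and the old state. Every event terminates.
4. **Copies.** The plugin state can be copied, and copies do not interfere. Output counts as part of the state until it is committed.

No copy is used by two threads at once, so thread safety is not required. For a single-threaded plugin without external resources, POSIX `fork` provides such copies.

Condition 2 requires a proxy layer, which Pythia does not currently have. Data that a plugin reads through pointers must be included in the call, and data that it writes must be included in the reply. Anything Pythia itself carries between events, such as cross-section sums, belongs on the plugin side.

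### 2.2 The Serial Run

The *transcript* of an event is its list of calls and replies. Write $T_j(s)$ for the transcript of event $j$ when the plugins start in state $s$. The serial run starts from a fixed state $s_0$. It produces the *true transcripts* $t_j=T_j(s_{j-1})$ and the resulting states $s_j$, for $j=1,\dots,N$. This run, with one seed per event, is the reference to be reproduced.

An *execution* is one run of the host for one event. In a *round*, each of $P\ge2$ workers performs at most one execution.

## 3 Technical Implementation of Replay

### 3.1 Scheduling Events

The coordinator stores every transcript obtained for event $j$. By condition 2, these form a tree that branches only on replies.

To *replay* event $j$ from state $s$, the coordinator feeds the stored calls to a copy of the plugins and follows the branch selected by each reply. The replay succeeds if it reaches the end of a stored transcript, which happens exactly when $T_j(s)$ is stored. The copy is then in the state that an execution would have produced. Otherwise the replay fails, as it always does for an empty tree.

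Set

$$
W=P\,(1+\lceil\ln P\rceil).
$$

For $r=0,1,2,\dots$, the scheduler performs the following steps.

1. Start *pass* $r$ in state $s_0$, and visit the events in increasing order.
2. Replay each visited event from the current state. On success, adopt the resulting state. On failure, keep the old state and queue the event with a copy of it.
3. End the pass after the $P$-th failure, after event $f_r+W-1$, or after event $N$, whichever comes first. Here $f_r$ is the first failure of the pass, with $f_r=\infty$ if there is none.
4. If nothing failed, stop. Otherwise, execute the queued events in one round, each from its queued state, and store the transcripts.

Let $R$ be the number of rounds. Let $M_r$ be the set of events whose true transcript is not stored at the start of pass $r$.

**Theorem 1.** *For all plugins and seeds, $R\le N$, and the last pass produces the transcripts $t_1,\dots,t_N$ and the state $s_N$. Between events, every copy of the plugins is in a state reached by a serial run on a subset of the seeds.*

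*Proof.* By induction on $j$, each event $j<\min M_r$ is replayed successfully from $s_{j-1}$, with transcript $t_j$. The event $\min M_r$ is therefore reached in its true state. It fails, and its execution gives its true transcript. Thus $f_r=\min M_r$, and $f_r$ strictly increases with $r$. Once $M_r$ is empty, the pass is the serial run. Finally, the state at any point of a pass is obtained by running exactly the events that have succeeded so far. ∎

A plugin therefore never receives a sequence of calls that a serial run could not produce. Events below $f_r$ are final and can be committed, so in practice the next pass resumes at $f_r$.

### 3.2 Measuring Influence

Let $\mathcal F_j$ be the information in $u_1,\dots,u_j$. For $I\subseteq\{1,\dots,j-1\}$, let $s(I)$ be the state after a serial run of only the events in $I$. Let $d_j(I)$ count the events $i<j$ that are omitted from this run or have a transcript other than $t_i$ in it.

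Abrupt changes are treated separately. Choose any set $J$ of *switching events* such that whether $j\in J$ is determined by $\mathcal F_j$. The choice $J=\emptyset$ is always allowed. Let $c(j)$ be the last switching event before $j$, or zero if there is none. Call $I$ *admissible* for $j$ if it contains every event $i\le\max\{c(j),j-W\}$.

The *influence* on event $j$ is the smallest $\lambda_j\ge0$ such that

$$
\Pr\big[T_j(s(I))\ne t_j\mid\mathcal F_{j-1}\big]\le\lambda_j\,d_j(I)
\quad\text{for all admissible } I. \tag{2}
$$

It bounds the probability of changing event $j$, per recent event omitted or altered. It exists for every plugin, is at most one, and is determined by $\mathcal F_{j-1}$. There are finitely many sets $I$, so (2) also holds when $I$ is chosen using $\mathcal F_{j-1}$. Put $\Lambda=\sum_j\lambda_j$ and $K=|J|$.

**Theorem 2.** *For all plugins and every choice of $J$,*

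$$
\mathbb E\exp\Big(R-\frac NP-6\Lambda-K\ln(1+6P)\Big)\le5P .
$$

Jensen's inequality gives (1). By Markov's inequality, $R$ exceeds $N/P+6\Lambda+K\ln(1+6P)+\ln(5P)+a$ with probability at most $e^{-a}$.

### 3.3 Counting Rounds

For pass $r$, define three more sets.

- $C_r$ contains the *mispredicted* events. These are the visited events $j$ that are reached in a state $s$ with $T_j(s)\ne t_j$.
- $U_r$ contains the events of $M_r$ that are not visited.
- $B_r$ contains $U_r$, the failed events, and the events that succeed with a transcript other than the true one.

For $r\ge R$ all these sets are empty. A visited event outside $C_r$ either replays its true transcript or obtains it by execution. Hence

$$
B_r\subseteq M_r\cup C_r,\qquad M_{r+1}\subseteq C_r\cup U_r. \tag{3}
$$

If $j$ is visited and $I$ is the set of successes before it, then $j$ is reached in state $s(I)$, and

$$
d_j(I)=|B_r\cap[1,j-1]|. \tag{4}
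$$

The schedule is also causal. Event $j$ is visited exactly when fewer than $P$ failures precede it and none has index at most $j-W$. By induction on $r$, the treatment of the events below $j$ therefore depends only on their own seeds. In every pass, $\mathcal F_{j-1}$ determines whether $j$ is visited, the set $I$, and both sides of (4). This lets us apply (2) in every pass, although the seed $u_j$ is reused.

Set $\kappa=e/(e-1)$, and define

$$
X_i=\sum_{r\ge0}e^r\,\mathbf 1[i\in C_r],\qquad
Y_n=\sum_{r\ge0}e^r\,|B_r\cap[1,n]| .
$$

Both vanish at index zero. The first step is a deterministic bound on the queue.

**Lemma.** *For $1\le n\le N$,*

$$
Y_n\le\kappa e^{n/P}\Big(P+(1+e)\sum_{i\le n}e^{-i/P}X_i\Big).
$$

*Proof.* Give each positive integer $i$ the weight

$$
\psi(i)=\sum_{k\ge0:\ i+kP\le n}e^k ,
$$

and write $\psi(A)$ for the total weight of a set $A$. The function $\psi$ is nonincreasing and satisfies

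$$
\psi(i)=\mathbf 1[i\le n]+e\,\psi(i+P),\qquad \psi(i)\le\kappa e^{(n-i)/P}. \tag{5}
$$

We claim that

$$
\psi(U_r)\le\sum_{i\in B_r}\psi(i+P). \tag{6}
$$

If the pass reaches event $N$, then $U_r$ is empty and (6) holds.

If the pass ends at its $P$-th failure, list the failures and the members of $U_r$ together as $i_1<i_2<\cdots$. All lie in $B_r$, and the first $P$ are the failures. Since $i_{k+P}\ge i_k+P$, we get (6).

Otherwise, every member of $U_r$ is at least $f_r+W$. By (5), the first $P$ members have total weight at most

$$
P\,\psi(f_r+W)\le Pe^{-\lceil\ln P\rceil}\psi(f_r+P)\le\psi(f_r+P).
$$

The remaining members have total weight at most $\sum_{i\in U_r}\psi(i+P)$, by the same comparison with the member $P$ places earlier. Since $f_r\in B_r\setminus U_r$, this proves (6).

By (5), the right side of (6) equals $e^{-1}\big(\psi(B_r)-|B_r\cap[1,n]|\big)$. Combining this with both inclusions in (3) gives

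$$
e\,\psi(M_{r+1})+|B_r\cap[1,n]|\le\psi(M_r)+(1+e)\,\psi(C_r).
$$

Multiply by $e^r$ and sum over $r$. The terms involving $M_r$ telescope, leaving

$$
Y_n\le\psi(M_0)+(1+e)\sum_{i\le n}\psi(i)X_i .
$$

The lemma follows from (5) and $\sum_{i\ge1}e^{-i/P}\le P$. ∎

*Proof of Theorem 2.* Let $X'_j$ be the part of $X_j$ from passes with $f_r>c(j)$. In these passes, the set of successes before a visited event $j$ is admissible. Causality, (2), and (4) give

$$
\mathbb E[X'_j\mid\mathcal F_{j-1}]\le\lambda_jY_{j-1}. \tag{7}
$$

In every other pass, $B_r$ meets $[1,c(j)]$. Therefore $X_j\le X'_j+Y_{c(j)}$.

Starting from $Z_0=P$, define

$$
Z_j^-=Z_{j-1}+(1+e)e^{-j/P}X'_j,\qquad
Z_j=Z_j^-+\mathbf 1[j\in J]\,(1+e)Pe^{-j/P}Y_j .
$$

Both are determined by $\mathcal F_j$. Insert $X_i\le X'_i+Y_{c(i)}$ into the lemma, and use $\sum_{i>c}e^{-i/P}\le Pe^{-c/P}$ for each switching event $c<n$. This yields

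$$
Y_n\le\kappa e^{n/P}Z_n^-\le\kappa e^{n/P}Z_n. \tag{8}
$$

Since $(1+e)\kappa<6$, equations (7) and (8) imply

$$
\mathbb E[Z_j^-\mid\mathcal F_{j-1}]\le(1+6\lambda_j)Z_{j-1},\qquad
Z_j\le(1+6P)^{\mathbf 1[j\in J]}Z_j^- .
$$

It follows that

$$
Z_j\,e^{-6(\lambda_1+\dots+\lambda_j)}\,(1+6P)^{-|J\cap[1,j]|}
$$

is a supermartingale with initial value $P$. Finally, $B_{R-1}$ is nonempty, so $e^{R-1}\le Y_N\le\kappa e^{N/P}Z_N$. The expectation in the theorem is thus at most $e\kappa P<5P$. ∎

### 3.4 Cost of the Coordinator

When passes resume at the previous first failure, $N$ replays commit events. Any other replay of a nonempty tree in pass $r$ involves one of the $W$ events starting at $f_r$. The events executed so far form an initial segment, so such replays occur only if the first execution of $f_r$ was wrong.

At the first execution of event $j$, we have $d_j(I)<W$. The set $I$ is admissible unless a switching event lies among the preceding $W-1$ events. By (2), the expected number of wrong first executions is at most $W\,\mathbb E(\Lambda+K)$. The $f_r$ are distinct, so the expected number of replays of nonempty trees is at most

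$$
N+W^2\,\mathbb E(\Lambda+K).
$$

In addition, at most $PR$ states are queued.

Suppose an execution takes time at most $\tau_{\rm h}$, and a replay or the queuing of a state takes time at most $\tau_{\rm p}$. For fixed $P$ and $\mathbb E(\Lambda+K)=o(N)$, the expected total time is at most

$$
(1+o(1))\,N\,(\tau_{\rm h}/P+2\tau_{\rm p}).
$$

The method is therefore intended for plugins that are cheap compared with the host.

## 4 Development of Plugins

### 4.1 Kinds of Plugin

Theorem 1 requires nothing of a package author beyond Section 2.1. To estimate the speed, an author can often identify the plugin as one of three kinds.

**Observers** give replies that do not depend on earlier events. Histogramming, event output, and exact caching are examples.

**Averaging plugins** keep a vector $\theta$ and replace it by $\theta+\gamma(z-\theta)$ after each event. Here $z$ is a function of the transcript. All values of $z$ and the initial $\theta$ lie in a convex set of diameter $D$ in some norm. The gain $\gamma$ is either a constant in $(0,1]$, or $1/(n+1)$ at the $n$-th event seen, which gives a running mean.

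The replies of an averaging plugin depend on $\theta$ only through decisions of the form $v<q(\theta)$, where $v$ is a fresh uniform random number delivered with the call. The function $q$ may depend on the rest of the transcript so far, and is $G$-Lipschitz in $\theta$. From any starting state, an event contains on average at most $m$ such decisions.

**Threshold plugins** track running maxima, or count events in bins with quotas. The tracked quantities depend on the seed alone and are identically distributed across events. An example is a property of the first trial hard process, before any plugin acts. Replies depend on earlier events only through the current maxima or the list of full bins.

A real-valued hook, such as a cross-section factor used for acceptance, can be put in the averaging form. The comparison with the random number, and any weight that is merely stored, are moved to the plugin side. A parameter that continuously changes the kinematics of every event cannot be treated this way. The output is then still exact, but there may be no speedup.

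### 4.2 Combining Plugins

**Theorem 3.** *For any combination of these plugins, each with private state, $\mathbb ER$ is at most $N/P+\ln(5P)$ plus the sum of their entries in Table 1.*

| kind | contribution to the expected number of rounds |
|---|---|
| observer | $0$ |
| running mean | $6mGD\ln N$ |
| average with constant gain $\gamma$ | $6mGD\gamma N$ |
| running maximum | $(1+\ln N)\ln(1+6P)$ per maximum |
| quota | $\ln(1+6P)$ per bin |

*Table 1: Cost of each kind of plugin.*

*Proof.* Let $J$ contain the events at which, in the serial run, a maximum increases or a bin becomes full. Each bin contributes at most one event. By symmetry, event $j$ strictly raises a given maximum with probability at most $1/j$. Each maximum therefore contributes at most $1+\ln N$ to $\mathbb EK$.

Let $I$ be admissible for $j$, and put $d=d_j(I)$. Only events after the last switch are omitted. The maxima and the list of full bins are therefore the same in $s(I)$ as in $s_{j-1}$.

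Let $\theta$ and $\theta'$ be the vectors of one averaging plugin in $s_{j-1}$ and $s(I)$. For a running mean, $\theta$ is the mean of $j$ points, including the initial value. The vector $\theta'$ is also a mean of $j$ points, if $\theta'$ itself is inserted for each omitted event. The two lists differ in at most $d$ places, so $\|\theta-\theta'\|\le Dd/j$.

For constant gain, an event with the same transcript in both runs does not increase the distance. An omitted or altered event increases it by at most $\gamma D$. Hence $\|\theta-\theta'\|\le\gamma Dd$.

Now run event $j$ from both states with the same seed. The transcripts agree until some $v$ falls between $q(\theta)$ and $q(\theta')$. At each decision of the true run, this has conditional probability at most $G\|\theta-\theta'\|$. A union bound over decisions and plugins shows that $\lambda_j$ is at most the sum of the terms $mGD/j$ or $mGD\gamma$. Since $\lambda_1=0$ and $\sum_{j=2}^N1/j\le\ln N$, the result follows from (1). ∎

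The costs add even though each plugin can change the events seen by the others. As an example, take $N=10^8$ and $P=1000$, with ten running maxima and running means whose values of $mGD$ sum to 10. The bound is then less than 3% above the ideal $10^5$ rounds.

## 5 Optimality of the Scheduler

### 5.1 Lower Bounds

A *black-box scheduler* chooses up to $P$ executions per round, for any events. It may supply replies by any rule that uses earlier rounds and the calls of the current execution. It may be randomized, knows the programs and the seed distribution, and has unlimited free computation. However, it learns about the seeds only through transcripts. It must always output $t_1,\dots,t_N$.

**Theorem 4.** *Let $p_2,\dots,p_N\in[0,1]$ and $\varepsilon>0$. There is a generator with $J=\emptyset$ and $\lambda_j\le p_j$ on which every black-box scheduler satisfies*

$$
\mathbb ER\ge\max\Big\{\frac NP,\ 1+\sum_{j\ge2}p_j\Big\}-\varepsilon. \tag{9}
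$$

*If all $p_j$ equal $p$, then also*

$$
\mathbb ER\ge\frac NP\Big(1+\frac x{1+x}\Big)-\varepsilon,
\qquad x=\frac{1-(1-p)^{P-1}}2. \tag{10}
$$

The construction uses the random acyclic graph of Barak and Erdős [11]. The first step of the proof is the standard reduction from random labels to graph pebbling, as in [12].

*Proof.* The seed $u_j$ consists of two independent parts. The first is a set $S_j$ of *parents*, which contains each $i<j$ independently with probability $p_j$. The second is a table $g_j$, which assigns an independent uniform $\ell$-bit label to every possible reply.

The host first announces $j$ and $S_j$. The plugin replies with the stored labels of these parents, using a blank for any that are missing. The host looks up the reply in $g_j$ and hands the resulting label to the plugin to store. The transcript can change only if $S_j$ contains an omitted or altered event, so $\lambda_j\le p_j$.

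Call an event *ready* in a round if all its parents were finished in earlier rounds. Call it *finished* once it has been executed while ready.

*Step 1: the scheduler must finish every event.* Let $a_j$ be the true reply and $y_j=g_j(a_j)$ the true label. We can generate the same distribution by drawing the $S_j$, the $y_j$, and tables $g'_j$ independently, and then overwriting $g'_j(a_j)$ with $y_j$ to obtain $g_j$.

Consider a modified host that uses $g'_j$ whenever $j$ is not ready. With this host, the labels of unfinished events remain uniform and independent of what the scheduler has seen. An execution of an event $j$ that is not ready therefore uses the reply $a_j$ with probability at most $2^{-\ell}$. Until this happens, the two hosts behave identically. Likewise, the scheduler outputs the label of an unfinished event correctly with probability at most $2^{-\ell}$.

Consequently, for any $T$, the real scheduler stops within $T$ rounds leaving an event unfinished with probability at most $(TP+1)2^{-\ell}$.

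Both claimed bounds are at most $N$, so we may assume $\mathbb ER\le N$. If any events are unfinished when the scheduler stops, finish them one at a time in increasing order. The total number of rounds $R'$ satisfies

$$
\mathbb ER'\le\mathbb ER+N\Big(\frac NT+(TP+1)2^{-\ell}\Big).
$$

Choose $T$ and then $\ell$ so that the last term is at most $\varepsilon$. It remains to bound $\mathbb ER'$.

*Step 2: chains.* Clearly $R'\ge N/P$. Start a chain at event 1, and append each later event whose parents include the current end of the chain. Event $j$ is appended with probability $p_j$. Events of the chain are finished in different rounds, which proves (9).

*Step 3: wasted executions.* Suppose all $p_j$ equal $p$. Let $n_r$ be the number of events executed for the first time in round $r$. They are all unfinished at the start of the round, and their parent sets are independent of the past. The $k$-th smallest of them is therefore not ready with probability at least

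$$
1-(1-p)^{k-1}\ge\frac{2x(k-1)}{P-1},
$$

where we used concavity in $k$ on $[1,P]$. Each event that is not ready needs another execution. Thus

$$
P\,\mathbb ER'\ge N+\frac x{P-1}\,\mathbb E\sum_r n_r(n_r-1).
$$

For an integer $n$, the inequality $(P-n)(P-1-n)\ge0$ gives $n(n-1)\ge(P-1)(2n-P)$. Since $\sum_r n_r=N$, we obtain

$$
P\,\mathbb ER'\ge N+x\,(2N-P\,\mathbb ER').
$$

Rearranging proves (10). ∎

Let $R^*$ be the smallest expected number of rounds that a black-box scheduler can guarantee over all generators with $J=\emptyset$ and $\lambda_j\le p$. Put $\Lambda_0=p(N-1)$, the largest total influence in this class.

**Corollary.** *For all $N$, $P\ge2$, and $p\in[0,1]$,*

$$
\frac NP+\frac{\Lambda_0}{10}\le R^*\le\frac NP+6\Lambda_0+\ln(5P).
$$

*Proof.* The upper bound is (1). For the lower bound, $x\le1/2$ gives

$$
\frac x{1+x}\ge\frac{1-e^{-p(P-1)}}3\ge\frac{\min\{1,\,p(P-1)\}}5 .
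$$

If $p(P-1)\le1$, then (10) gives $R^*\ge N/P+pN/10$. Otherwise, (10) gives $R^*\ge6N/(5P)$, while (9) gives $R^*\ge\Lambda_0$. Averaging these with weights $5/6$ and $1/6$ completes the proof. ∎

### 5.2 The Exact Coefficient

For weak influence, the gap between the constants closes.

**Theorem 5.** *If $J=\emptyset$ and $\lambda_j\le p$ for all $j$, the replay scheduler satisfies*

$$
\mathbb ER\le\frac NP+\frac{P-1}{2P}\,pN+2W^5p^2N+W. \tag{11}
$$

*Consequently, for fixed $P$, as $p\to0$ and $pN\to\infty$,*

$$
R^*=\frac NP+(1+o(1))\,\frac{P-1}{2P}\,pN .
$$

*Proof.* Let $\xi_j$ be the number of passes in which $j$ is mispredicted. Each event is executed only once with its true transcript, so there are at most $N+\sum_j\xi_j$ executions.

Let $\Delta_j$ be the sum of $|B_r\cap[1,j-1]|$ over the passes that visit $j$. A nonzero term requires $j-W<f_r<j$. There are fewer than $W$ such terms, each less than $W$. By causality and (2),

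$$
\mathbb E[\xi_j\mid\mathcal F_{j-1}]\le p\Delta_j\le pW^2 .
$$

Call $j$ *exposed* if some event $i$ with $j-W<i<j$ is ever mispredicted. This property is determined by $\mathcal F_{j-1}$ and has probability at most $pW^3$. Hence

$$
\mathbb E\sum_{j\text{ exposed}}\xi_j\le p^2W^5N. \tag{12}
$$

Suppose $j$ is not exposed, and consider the first pass $r$ that visits it. No event in $[f_r,j-1]$ is ever mispredicted. Each of these events either replays its true transcript or is now executed for the first time, correctly. After this round, all events below $j$ have their true transcripts stored. Thus $\Delta_j$ equals the number of first executions that precede $j$ in round $r$.

With $n_r$ again counting first executions, the sum of $\Delta_j$ over unexposed events is at most $\sum_r n_r(n_r-1)/2\le N(P-1)/2$. The expected number of executions is therefore at most

$$
N+pN(P-1)/2+p^2W^5N .
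$$

It remains to count the rounds with fewer than $P$ executions. At most $W$ rounds have $f_r>N-W$. Consider any other such round, and write $f=f_r$. Event $f$ must have been executed before, since otherwise the $P$ events starting at $f$ would all fail. So $\xi_f\ge1$.

We claim that $f$ is also exposed. If it is not, all earlier events are correct after the round of its first execution, so round $r$ is the very next round. At that point no event beyond $f+P-1$ has been executed. Since $W\ge2P$, the pass would find $P$ failures, a contradiction.

The $f_r$ are distinct, so (12) bounds the expected number of these rounds. All remaining rounds contain $P$ executions, which proves (11). The matching lower bound is (10), in which $x=(1+o(1))\,p(P-1)/2$. ∎

### 5.3 Comparison with Restarting

A simpler scheme executes the next $P$ events from the last committed state, commits those before the first mismatch, and discards the rest. Apply it to the generator of Theorem 4 with all $p_j\ge p>0$.

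A round commits more than $k$ events only if none of its first $k+1$ events is a parent of another. Given the earlier commits, this has probability at most $(1-p)^{k(k+1)/2}\le e^{-pk^2/2}$. The expected advance per round is then at most $1+\sqrt{\pi/(2p)}\le3/\sqrt p$. The advances sum to $N$, so $\mathbb ER\ge N\sqrt p/3$.

Now take $p_j=\min\{1,L/j\}$ with $1\le L\le N$, which is the influence profile of a running mean. Restarting needs at least $\sqrt{LN}/3$ expected rounds, for any number of workers. Replay scheduling needs at most $N/P+6L\ln N+\ln(5P)$. By (9), no black-box scheduler can guarantee fewer than $L\ln(N/L)$.

## 6 Conclusions

We have given a scheduler under which plugins need no thread-safety declaration, locks, or merging code, and under which every parallel run reproduces the serial one. Its overhead is bounded by the total influence between events, and the costs of common kinds of plugin add when they are loaded together. The dependence on influence is optimal among black-box schedulers, up to a constant factor and an additive logarithm. For weak influence, the coefficient is optimal as well.

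These guarantees rest on the interface of Section 2.1. Adding that interface to Pythia-Contrib, and measuring the cost of copying plugin state, remain to be done. Rounds also measure time faithfully only when events have comparable cost, so an asynchronous version is a natural next step.
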